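\documentclass[10pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Nt}{N_{\mathrm t}}
\newcommand{\Nr}{N_{\mathrm r}}
\newcommand{\Nm}{N_{\min}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\bH}{\mathbf H}

\title{The Streaming-DMT with Arbitrary Arrival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream of messages is sent over a Rayleigh block-fading channel, and each message must be decoded within $T$ coherence periods of its arrival. Khisti and Draper found the diversity-multiplexing tradeoff (DMT) when one message arrives at the start of every block, and solved one example with two messages per block. We determine the DMT for every arrival pattern that repeats from block to block, whenever one of the terminals has a single antenna. The number of messages, their arrival times, their rates and the integer $T$ are all arbitrary. The pattern enters the answer through one concave function, which measures how much traffic can be spread over $T+1$ blocks. The converse tracks the entropy of the channel input that remains unresolved after $T$ blocks, and combines two periodic fading patterns. The matching scheme uses causal coding across messages and two power levels. With several antennas at both ends, we give a condition on the arrivals under which the DMT gains a full block of diversity. For $m$ equally spaced messages we then determine it exactly outside an interval of rates of length $O(1/m)$.
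\end{abstract}

\section{Introduction}

Live audio and video produce data continually, and every packet must reach the receiver within a fixed time. On a slowly fading link this deadline limits the number of independent fades across which a packet can be protected. The standard first-order description of such a link is the diversity-multiplexing tradeoff (DMT) $d_1(r)$ of Zheng and Tse~\cite{ZT}. Khisti and Draper~\cite{KD} extended it to streaming. When one message arrives at the start of every coherence block and is due $T$ blocks later, they showed that the optimal diversity is $Td_1(r)$.

That model synchronizes the source with the fading, which a real source has no reason to do. A message that arrives inside a block overlaps $T+1$ blocks, two of them only in part. Different messages then see different channels, and a code can move protection from one to another. This problem was raised in~\cite[Sec.~VI]{KD} and solved there in one instance: single antennas, $T=1$, and two equal messages arriving at the start and the middle of each block. Interleaving was shown to be suboptimal in that instance. We know of no other solved case.

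In this paper we solve the problem for every periodic arrival pattern and every integer delay, on all channels with a single antenna at one end. The result is an explicit inequality between the rates and the diversity. It shows that synchronized arrivals are the unique worst case, and that a modest amount of traffic inside the block raises the diversity to $(T+1)d_1(r)$. Between these extremes the tradeoff has a new shape. Already for equally spaced messages and $T\ge2$, it contains a segment that lies strictly below both of the genie bounds used in~\cite{KD}. For channels with several antennas at both ends our solution is partial. It is exact in the ranges stated in Theorem~\ref{thm:mimo}, which include the limit of a constant-rate stream.

Streaming without feedback has also been studied through error exponents~\cite{Sahai} and moderate deviations~\cite{LTK1,LTK2}, on channels whose blocks share no common fade. The fading models of~\cite{Cocco} and~\cite{KEJ} concern a common deadline and bursty traffic with large delays, respectively. Closer to our problem is the work on streaming erasure codes~\cite{MS,Fong}, which includes unequal source and channel packet rates~\cite{Badr17} and multiplexed streams with different deadlines~\cite{Badr18}. There a packet is either received or lost. A fade can also be partial, and its cost can be divided among blocks in any way. The new segment comes from this difference.

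Several of our tools are borrowed. Testing a streaming code on a periodic channel goes back to~\cite{MS}, and the outage amplification of~\cite{KD} is its counterpart for fading. We divide the signal into levels as in~\cite{ADT}. Sending less urgent data at low power follows diversity embedding~\cite{Diggavi} and the example in~\cite{KD}. The new elements are a balance equation for the unresolved part of the channel input, a way of combining two such equations, and a code that meets the resulting bound.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. The converse is in Section~\ref{sec:conv} and the coding theorem in Section~\ref{sec:code}. Section~\ref{sec:mimo} treats multiple antennas at both ends, and Section~\ref{sec:concl} concludes.

We write $x^+=\max\{x,0\}$, and $f(\rho)\doteq\rho^{c}$ when $\log f(\rho)/\log\rho\to c$. With $\Nt$ transmit and $\Nr$ receive antennas, we put $K=\Nt\Nr$ and $\Nm=\min\{\Nt,\Nr\}$.

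\section{Model}\label{sec:model}

Time is measured in coherence periods. Block $k\ge0$ occupies $[k,k+1)$ and contains $M$ channel uses, in each of which
\begin{equation}
\mathbf y=\bH_k\mathbf x+\mathbf z .
\end{equation}
The entries of $\bH_k\in\mathbb C^{\Nr\times\Nt}$ and of the noise are i.i.d.\ $\mathcal{CN}(0,1)$. The matrices are independent across blocks and known only to the receiver. There is no feedback. The expected energy in each block is at most $M\rho$.

An \emph{arrival pattern} is a list of rational phases $0\le\phi_1<\dots<\phi_m<1$, known to both terminals. We take $M$ such that every $M\phi_i$ is an integer. The multiplexing gains are $\br=(r_1,\dots,r_m)$, and $r=\sum_ir_i$.

\begin{defn}[Streaming Code]
A streaming code with integer delay $T\ge1$ consists of the following.
\begin{enumerate}
\item Independent messages $w_{k,i}$, for $k\ge0$ and $1\le i\le m$. Message $w_{k,i}$ is uniform on $\lceil\rho^{Mr_i}\rceil$ values and arrives at time $k+\phi_i$. We call $i$ its \emph{type}.
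\item An encoder whose input at each channel use is a function of the messages that have arrived when that use begins.
\item A decoder that estimates $w_{k,i}$ from the outputs and channel matrices up to time $k+\phi_i+T$.
\end{enumerate}
\end{defn}

Let $P_e(\rho)=\sup_{k,i}\Pr[\hat w_{k,i}\ne w_{k,i}]$, where each probability is averaged over the fading. A family of codes has diversity $\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$. The \emph{DMT region} is the closure of the set of pairs $(\br,d)$ for which some family has diversity at least $d$. We write $d^*(\br)$ for the largest $d$ with $(\br,d)$ in the region. As in~\cite{KD}, $M$ may be large. Our codes use a fixed $M$, while our converse allows $M$ to depend on $\rho$.

\section{Main Result}\label{sec:main}

Let $d_1$ be the piecewise linear function through the points $(j,(\Nt-j)(\Nr-j))$, $j=0,\dots,\Nm$, extended by zero to the right. It is convex. We first recall the two results on which we build.

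\begin{thm}[\cite{ZT,KD}]\label{thm:known}
(a) For $0<r<\Nm$,
\[
\Pr\Big[\log\det\Big(\mathbf I+\frac{\rho}{\Nt}\bH_k\bH_k^\dagger\Big)\le r\log\rho\Big]\doteq\rho^{-d_1(r)} .
\]
(b) If $m=1$ and $\phi_1=0$, then $d^*(r)=Td_1(r)$.
\end{thm}

For a general pattern and $y\ge0$, define
\begin{align}
\Phi(y)&=\min_{0\le\alpha\le\beta\le1}\Big\{y\,(\alpha+1-\beta)+\sum_{i:\ \alpha<\phi_i<\beta}r_i\Big\},\label{eq:Phi}\\
G(y)&=\min\Big\{\frac{y}{T+1},\ \Phi(y)\Big\}.\label{eq:G}
\end{align}
The minimum in \eqref{eq:Phi} is attained with $\alpha,\beta\in\{0,\phi_1,\dots,\phi_m,1\}$. Both functions are concave and nondecreasing, vanish at $0$, and are at most $r$.

To interpret them, suppose that data can be sent at speed $y$, and that we want a piece of data to appear in all $T+1$ blocks that its window overlaps. Messages with phase at most $\alpha$ can use only a fraction $\alpha$ of their last block. Messages with phase at least $\beta$ can use only a fraction $1-\beta$ of their first block. So $\Phi(y)$ limits the amount of such data. The term $y/(T+1)$ appears because each piece occupies $T+1$ slots.

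\begin{thm}\label{thm:main}
Let $\Nm=1$, $r>0$ and $d>0$. Write
\[
d/K=b=n+\delta,\qquad n\in\{0,1,2,\dots\},\quad 0<\delta\le1 .
\]
Then $(\br,d)$ lies in the DMT region if and only if one of the following holds:
\begin{align}
b\le T\quad&\text{and}\quad Tr\le T-b+n\,G(1)+G(\delta),\label{eq:main1}\\
T<b\le T+1\quad&\text{and}\quad r\le G(T+1-b).\label{eq:main2}
\end{align}
\end{thm}

If all traffic arrives at phase $0$, then $G=0$ and we recover $d^*=KT(1-r)$. For any other traffic $G(\delta)>0$, so the diversity is strictly larger at every $0<r<1$. If $G(1)=1/(T+1)$, then $d^*=K(T+1)(1-r)$. The most natural pattern has the following tradeoff.

\begin{corol}\label{cor:equal}
Let $\Nm=1$, $m\ge2$, $\phi_i=(i-1)/m$ and $r_i=r/m$. For $0<r\le1$,
\begin{equation}\label{eq:equal}
d^*=K\min\Big\{T\Big(1-\frac rm\Big),\ \ T+\frac1T-\frac{(T+1)(T+m-1)}{Tm}\,r,\ \ (T+1)(1-r)\Big\}.
\end{equation}
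\end{corol}

The first and last terms are the bounds that the genie arguments of~\cite{KD} give. For $T=1$ the middle term coincides with the last, and $m=2$ returns the example of~\cite{KD}. For $T\ge2$ the middle term is new. When $T=m=2$ and $K=1$, for instance, $d^*=\min\{2-r,\ \frac52-\frac94r,\ 3-3r\}$, and the middle term is the smallest for $\frac25<r<\frac23$.

\begin{remark}\label{rem:offset}
The model of~\cite[Sec.~VI]{KD} has two equal messages at phases $\Delta$ and $\Delta+\frac12$, and was solved there for $T=1$ and $\Delta=0$. Put $\Delta'=\min\{\Delta,\frac12-\Delta\}$. Then $\Phi(y)=\min\{r,\ y\Delta'+r/2,\ y/2\}$, and Theorem~\ref{thm:main} settles every offset and delay. For $T=1$ and single antennas it gives
\[
d^*=\begin{cases}2-r/(2\Delta'),&0<r\le2\Delta',\\[2pt] \min\big\{\frac{1-r/2}{1-\Delta'},\ 2-2r\big\},&2\Delta'<r\le1.\end{cases}
\]
\end{remark}

Our second theorem allows any numbers of antennas.

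\begin{thm}\label{thm:mimo}
Let $0<r<\Nm$.

(a) For every arrival pattern, $Td_1(r)\le d^*\le(T+1)d_1(r)$. The upper bound is attained whenever $\Phi(\Nm)\ge\Nm/(T+1)$.

(b) For the equally spaced pattern of Corollary~\ref{cor:equal}, put $\bar d=\min\{Td_1(r/m),\,(T+1)d_1(r)\}$, and let $r_0$ solve $(T+1)d_1(r_0)=TK$. Then
\[
\bar d-(\Nt+\Nr-1)\,r/m\le d^*\le\bar d .
\]
Moreover $d^*=\bar d$ if $|r-r_0|\ge K\Nm/m$, and also if $r\ge\frac{m}{m-1}\cdot\frac{\Nm}{T+1}$.
\end{thm}

In particular, as $m\to\infty$ the DMT of a constant-rate stream converges to $\min\{(T+1)d_1(r),\ T\Nt\Nr\}$.

\section{Converse}\label{sec:conv}

In this section $\Nm=1$. We assume a family of codes with diversity greater than $Kb$, where $0<b\le T+1$, and derive \eqref{eq:main1} or \eqref{eq:main2}. These conditions are continuous in $b$, agree at $b=T$, and force $r=0$ at $b=T+1$. The converse therefore follows. The proof has four steps.
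\begin{enumerate}
\item QUANTIZE: A fade of depth $a$ hides the lowest fraction $a$ of the digits of the input. The code must survive every pattern of fades whose depths sum to at most $b$.
\item BALANCE: On a periodic pattern, the rate is at most the entropy that is received plus the entropy that stays unresolved.
\item BOUND: The deadlines limit the unresolved entropy.
\item COMBINE: We add the balance inequalities of two patterns, with weights chosen so that an unknown term cancels.
\end{enumerate}

\subsection{Quantization}

Let $g_k=\|\bH_k\|_F^2$. The channel is equivalent to the scalar channel $\sqrt{g_k}\,x+z$. If $\Nt=1$, this follows by matched filtering. If $\Nr=1$, we take $x=\bH_k\mathbf x/\sqrt{g_k}$. The directions $\bH_k/\sqrt{g_k}$ are independent of the gains and the messages, and all entropies below are conditioned on them.

For a depth $a\in\{0,\delta,1\}$ let $q_a=2^{\lceil(a/2)\log_2\rho\rceil}$. Let $X_k^a$ be the sequence of values $\lfloor x/q_a\rfloor$ in block $k$, with real and imaginary parts rounded separately. We abbreviate $X_k=X_k^0$. Each $X_k^a$ is a function of $X_k$. The part at phases in $[\alpha,\beta)$ is written $X_k^a[\alpha,\beta)$.

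We measure entropy in units of $M\log\rho$. For a part of a block of length $\lambda$, the power constraint and a count of digits give
\begin{equation}\label{eq:size}
H(X_k^a[\cdot))\le\lambda(1-a)+o(1),\qquad H(X_k[\cdot)\mid X_k^\delta[\cdot))\le\lambda\delta+o(1).
\end{equation}
Here and below, $o(1)$ is uniform in $k$ as $\rho\to\infty$. Define
\begin{align*}
\cF_k&=\big(X_j:\ j<k;\ \ w_{j,i}:\ j<k-T\big),\\
\cD_k(\alpha)&=\big(w_{j,i}:\ j<k,\text{ or }j=k\text{ and }\phi_i\le\alpha\big).
\end{align*}
Thus $\cF_k$ holds the past \emph{inputs} and the messages that are already due. It does not hold all past messages.

\begin{lem}\label{lem:dec}
Let $a_0+\dots+a_T\le b$ and $\alpha\in\{0,\phi_1,\dots,\phi_m,1\}$. Then
\[
H\big(\cD_k(\alpha)\,\big|\,\cF_k,\,X_k^{a_0},\dots,X_{k+T-1}^{a_{T-1}},\,X_{k+T}^{a_T}[0,\alpha)\big)=o(1).
\]
Also $H(\cF_{k+1}\mid\cF_k,X_k)=o(1)$.
\end{lem}

The proof is in Appendix~\ref{app:dec}. Note that $X_k$ is a function of $\cD_k(1)$.

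The code may vary with time, so we average. For a bounded sequence of entropies $H_k$, let $\langle H_k\rangle$ be the limit of $\frac1N\sum_{k<N}H_k$, first as $N\to\infty$ and then as $\rho\to\infty$. Only finitely many sequences occur, so all limits exist along common subsequences. The average is unchanged by a shift of $k$, and terms of size $o(1)$ vanish in it.

\subsection{The Balance Inequality}

Let $L\in\{T,T+1\}$. For a list of depths $\bc=(c_1,\dots,c_{L-1})$, write $X^{\bc}=(X_{k+1}^{c_1},\dots,X_{k+L-1}^{c_{L-1}})$. Define
\begin{align}
U(a,\bc)&=\big\langle H(X_k\mid\cF_k,X_k^a,X^{\bc})\big\rangle,\\
V(a,\bc)&=\big\langle H(X_{k+L}^a\mid\cF_k,X_k,X^{\bc})\big\rangle .
\end{align}
So $U$ is what remains unknown about a faded block after a window of $L$ blocks, and $V$ is the fresh entropy supplied by the next block. Clearly $U(0,\bc)=0$, and $V(a,\bc)\le1-a$ by \eqref{eq:size}.

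\begin{lem}\label{lem:bal}
If $(a,\bc)$ is a uniformly random ordering of a fixed list of $L$ depths, then
\[
r\le\mathbb E\,[\,U(a,\bc)+V(a,\bc)\,].
\]
\end{lem}

\begin{IEEEproof}
By Lemma~\ref{lem:dec}, $(\cF_k,X_k)$ and $\cF_{k+1}$ are interchangeable inside $\langle\cdot\rangle$. Put $h=\langle H(X_k\mid\cF_k)\rangle$. Since $\sum_{k<N}H(\cF_{k+1}\mid\cF_k)=H(\cF_N)\ge(N-T)r$, we have $h\ge r$.

For a list $(a_0,a_1,\dots)$ let $\Psi(a_0,a_1,\dots)=\langle H(X_k^{a_0},X_{k+1}^{a_1},\dots\mid\cF_k)\rangle$. Expanding $H(X_k,X^{\bc}\mid\cF_k)$ in two ways gives
\[
\Psi(a,\bc)+U(a,\bc)=h+\Psi(\bc).
\]
The chain rule also gives $\Psi(\bc,a)=\Psi(\bc)+V(a,\bc)$. Therefore
\[
h=U(a,\bc)+V(a,\bc)+\Psi(a,\bc)-\Psi(\bc,a).
\]
The lists $(a,\bc)$ and $(\bc,a)$ have the same distribution, so the last two terms cancel in expectation.
\end{IEEEproof}

First take $L=T+1$ and the list with $n$ ones, one $\delta$, and zeros elsewhere. Lemma~\ref{lem:dec} with $\alpha=1$ gives $U=0$. Hence
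\begin{equation}\label{eq:sum}
r\le1-\frac b{T+1}.
\end{equation}

From now on $L=T$, and for the moment $b\le T$. We define five averages over $\bc$. In each, the entries of $\bc$ that are not mentioned are zero.
\begin{itemize}
\item $U_1$ is the average of $U(1,\bc)$ over lists with $n-1$ ones and one $\delta$.
\item $U_2$ is the average of $U(1,\bc)$ over lists with $n-1$ ones.
\item $u$, $v_\delta$ and $v_0$ are the averages of $U(\delta,\bc)$, $V(\delta,\bc)$ and $V(0,\bc)$ over lists with $n$ ones.
\end{itemize}
When $n=0$, the terms containing $U_1$ and $U_2$ are absent below. Put
\[
u'=u-(1-\delta-v_\delta)\le u .
\]
Apply Lemma~\ref{lem:bal} to the list with $n$ ones and one $\delta$, and then to the list with $n$ ones only. This gives
\begin{align}
Tr&\le nU_1+(u+v_\delta)+(T-n-1)=T-b+nU_1+u',\label{eq:P1}\\
Tr&\le nU_2+(T-n)\,v_0 .\label{eq:P2}
\end{align}

\subsection{Bounding the Unresolved Entropy}

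Fix $\alpha\le\beta$ in $\{0,\phi_1,\dots,\phi_m,1\}$, and put
\[
\ell=\alpha+1-\beta,\qquad A=\sum_{i:\ \alpha<\phi_i<\beta}r_i .
\]
Given $\cD_k(\alpha)$, the sequence $X_k[0,\beta)$ depends only on the messages counted in $A$. We divide its entropy between the upper and lower digits:
\begin{align*}
A_{\rm up}&=\big\langle H(X_k^\delta[0,\beta)\mid\cF_k,\cD_k(\alpha))\big\rangle,\\
A_{\rm low}&=\big\langle H(X_k[0,\beta)\mid\cF_k,\cD_k(\alpha),X_k^\delta[0,\beta))\big\rangle .
\end{align*}
Then $A_{\rm up}+A_{\rm low}\le A$.

\begin{lem}\label{lem:bounds}
The following inequalities hold:
\begin{align}
U_1&\le A+\ell,\label{eq:a}\\
U_2&\le A_{\rm up}+(1-\delta)\ell,\label{eq:b}\\
u'&\le A_{\rm low}+\delta\ell,\label{eq:c}\\
v_0&\le1-u .\label{eq:d}
\end{align}
Inequality \eqref{eq:b} also holds when $n=T$.
\end{lem}

\begin{IEEEproof}
We prove each bound for a fixed $\bc$ and then average. Every pattern to which we apply Lemma~\ref{lem:dec} has total depth $n+\delta=b$.

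For \eqref{eq:a}, reveal $X_{k+T}[0,\alpha)$ at a cost of at most $\alpha$. By Lemma~\ref{lem:dec} for the pattern $(1,\bc,0)$, this determines $\cD_k(\alpha)$. The remaining entropy of $X_k$ is at most $A$ on $[0,\beta)$ and $1-\beta$ on $[\beta,1)$.

For \eqref{eq:b}, first use the pattern $(\delta,\bc,1)$ with $\cD_k(1)$. Since $X^1_{k+T}$ has negligible entropy, $X_k$ is determined by $(\cF_k,X_k^\delta,X^{\bc})$. So $U(1,\bc)$ equals the conditional entropy of $X_k^\delta$ alone. Now reveal $X^\delta_{k+T}[0,\alpha)$ at a cost of at most $(1-\delta)\alpha$. By the pattern $(1,\bc,\delta)$, this determines $\cD_k(\alpha)$. The remaining entropy of $X_k^\delta$ is at most $A_{\rm up}+(1-\delta)(1-\beta)$.

For \eqref{eq:c}, let $\cO=(\cF_k,X_k^\delta,X^{\bc})$ and write
\[
H(X_k\mid\cO)=I(X_k;X_{k+T}^\delta\mid\cO)+H(X_k\mid\cO,X_{k+T}^\delta).
\]
The mutual information is at most $H(X^\delta_{k+T})-H(X^\delta_{k+T}\mid\cO,X_k)$, whose average is at most $1-\delta-V(\delta,\bc)$. In the second term, reveal $X_{k+T}[0,\alpha)$. Its upper digits are already known, so the cost is at most $\delta\alpha$. By the pattern $(\delta,\bc,0)$, this determines $\cD_k(\alpha)$. The remaining entropy of $X_k$ is at most $A_{\rm low}+\delta(1-\beta)$. Hence $u\le(1-\delta-v_\delta)+A_{\rm low}+\delta\ell$.

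For \eqref{eq:d}, the pattern $(\delta,\bc,0)$ with $\cD_k(1)$ shows that $\cO$ and $X_{k+T}$ determine $X_k$. So
\[
U(\delta,\bc)=\langle I(X_k;X_{k+T}\mid\cO)\rangle\le1-V(0,\bc).\qquad\IEEEQEDhere
\]
\end{IEEEproof}

\subsection{Combining the Bounds}

Let $b\le T$. Optimize $(\alpha,\beta)$ separately in \eqref{eq:a} and \eqref{eq:c} to get $U_1\le\Phi(1)$ and $u'\le\Phi(\delta)$. Then \eqref{eq:P1} gives
\begin{equation}\label{eq:B1}
Tr\le T-b+n\Phi(1)+\Phi(\delta).
\end{equation}

Next choose $(\alpha,\beta)$ with $A+\ell=\Phi(1)$. Adding \eqref{eq:b} and \eqref{eq:c} gives $U_2\le\Phi(1)-u'$, and \eqref{eq:d} gives $v_0\le1-u'$. So \eqref{eq:P1} and \eqref{eq:P2} become
\begin{align*}
Tr&\le T-n+n\Phi(1)-\delta+u',\\
Tr&\le T-n+n\Phi(1)-Tu' .
\end{align*}
These express opposite demands on the code. It helps the first pattern to leave the lower digits of a block unresolved. To resolve them later, however, the code needs redundancy under the second pattern. Weighting the two inequalities by $T/(T+1)$ and $1/(T+1)$ removes $u'$:
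\begin{equation}\label{eq:B2}
Tr\le T-b+n\Phi(1)+\frac{\delta}{T+1}.
\end{equation}

If $G(1)=\Phi(1)$, then \eqref{eq:B1} and \eqref{eq:B2} together are \eqref{eq:main1}. Otherwise $G(1)=1/(T+1)$. Concavity then gives $G(\delta)=\delta/(T+1)$, and \eqref{eq:main1} is the same as \eqref{eq:sum}.

Finally let $b>T$, so that $n=T$ and $1-\delta=T+1-b$. Lemma~\ref{lem:bal} for the list of $T$ ones gives $r\le U_2$. By \eqref{eq:b}, $r\le\Phi(1-\delta)$. Together with \eqref{eq:sum} this is \eqref{eq:main2}, and the converse is complete.

\section{Coding Theorem}\label{sec:code}

The scheme divides each block into finitely many slots, in the same way for all blocks. A \emph{slot} is an interval of phases. We first choose the data that will be spread over $T+1$ blocks, then describe three component codes, and finally add up their rates. The first three subsections apply to any numbers of antennas.

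\subsection{Lanes}

A \emph{lane} of width $\epsilon$ consists of slots $J_0,\dots,J_T$ of length $\epsilon$, a message type $i$, and a \emph{leading load} $p$. We require that $J_T$ end no later than $\phi_i$ and that $J_0$ start no earlier than $\phi_i$. The $k$th codeword of the lane uses $J_l$ in block $k+l$, so it lies entirely within the window of $w_{k,i}$. It carries a piece of $w_{k,i}$ with multiplexing gain $p\epsilon$, called its \emph{leading data}.

\begin{lem}\label{lem:lanes}
Let $0<y\le y'$ and $\omega=G(y)/y$. There is a finite family of lanes with disjoint slots and total width $\omega$ such that:
\begin{enumerate}
\item the last slots fill $[0,\omega]$, and the first slots fill $[1-\omega,1]$;
\item every leading load is $y$ or $y'$;
\item the leading data total $G(y')$, of which at most $r_i$ is of type $i$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Note that $\omega\le1/(T+1)\le\frac12$. Call a type \emph{early} if $\phi_i\le\frac12$ and \emph{late} otherwise. Define
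\begin{align*}
\Phi_-(y)&=\min_{0\le\alpha\le1/2}\Big\{y\alpha+\sum_{\alpha<\phi_i\le1/2}r_i\Big\},\\
\Phi_+(y)&=\min_{1/2\le\beta\le1}\Big\{y(1-\beta)+\sum_{1/2<\phi_i<\beta}r_i\Big\}.
\end{align*}
Then $\Phi\le\Phi_-+\Phi_+$, and $\Phi_\pm(y')/y'\le\Phi_\pm(y)/y$ by concavity.

Increase the pair $(\omega_-,\omega_+)$ continuously from $(0,0)$ to $(\Phi_-(y')/y',\Phi_+(y')/y')$, and then on to $(\Phi_-(y)/y,\Phi_+(y)/y)$. Stop when $\omega_-+\omega_+=\omega$. At that point $y\omega_\pm\le\Phi_\pm(y)$, and
\[
\sum_\pm\min\{y'\omega_\pm,\Phi_\pm(y')\}=\min\{y'\omega,\ \Phi_-(y')+\Phi_+(y')\}\ge G(y')\ge y\omega .
\]
We can therefore choose $F_\pm$ with $F_-+F_+=G(y')$ and
\[
y\omega_\pm\le F_\pm\le\min\{y'\omega_\pm,\Phi_\pm(y')\}.
\]

Give load $y'$ to an initial part of $[0,\omega_-]$ and load $y$ to the rest, so that the total is $F_-$. Consider the load to the right of a point $\alpha$. It equals $F_--y'\alpha$ if $\alpha$ lies in the initial part, and $y(\omega_--\alpha)$ otherwise. In both cases it is at most $\sum_{\alpha<\phi_i\le1/2}r_i$, by the definition of $\Phi_-$.

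Now pass through $[0,\omega_-]$ from right to left. Assign it to the early types in decreasing order of phase, moving to the next type when $r_i$ is used up. By the bound just shown, all of $[0,\omega_-]$ is assigned, and type $i$ receives no point to the right of $\phi_i$. The resulting intervals are the last slots of the early lanes. The mirror image of this construction on $[1-\omega_+,1]$ gives the first slots of the late lanes.

Place the first slots of the early lanes in $[1-\omega,1-\omega_+]$ and the last slots of the late lanes in $[\omega_-,\omega]$. These placements meet the timing requirement because $\omega\le\frac12$. The middle slots have total length $(T-1)\omega$ and fit in $[\omega,1-\omega]$.
\end{IEEEproof}

By cutting lanes into narrower ones, we may assume that no slot has an arrival phase in its interior. We cut the unused part of the block into intervals with the same property.

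\subsection{Component Codes}

All codebooks are independent, with i.i.d.\ complex Gaussian entries spread equally over the transmit antennas. Data that is not leading data is called \emph{pooled}. A code with slots of width $\epsilon$ and pooled load $q$ carries pooled data of multiplexing gain $q\epsilon$.

\emph{1) Interleaved code.} Cut an unused interval $J$ into $T$ equal slots, numbered from $0$. Codeword $k$ has power $\rho$, uses slot $l$ in block $k+l$, and carries only pooled data.

\emph{2) Lane code with exponent $z\in(0,1]$.} In $J_0$ we send a codeword of power $\rho^z$ indexed by the leading data alone. In $J_1,\dots,J_T$ we send a codeword of power $\rho$ indexed jointly by the leading and the pooled data. The pooled data therefore need not have arrived when $J_0$ is sent.

\emph{3) Overlay code.} If a lane has $z<1$, we superimpose an interleaved code of power $\rho$ on its slot $J_0$. The overlay is decoded by treating the lane's signal as noise, and is then subtracted. Every overlay codeword that meets block $k$ ends in block $k+T-1$ or earlier. So the subtraction is complete before the $k$th codeword of the lane has to be decoded.

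Each of these codes can carry pooled data of \emph{every} type. For an interleaved or overlay codeword, use the latest message of that type that has arrived when $J$ begins in block $k$. Since $J$ has no arrival phase in its interior, the deadline of that message is not before the end of $J$ in block $k+T-1$. For a lane, use the latest message that has arrived when $J_1$ begins in block $k+1$. If $T=1$, the previous argument applies. If $T\ge2$, then $J_1$ starts at phase $\omega$ or later. The deadline is then after $k+T+\omega$, by which time $J_T$ has ended.

Consequently the pooled data can be divided among the codes in any way, and only the total pooled capacity matters. Messages with negative index are replaced by known constants.

\subsection{Analysis of Error Probability}

For $Z>0$ put $D(Z,s)=Z\,d_1(s/Z)$.

\begin{lem}\label{lem:div}
Reduce all rates by a factor $1-\eta$, where $\eta>0$, and let $M$ be a sufficiently large constant. Then the component codes have at least the following diversities.
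\begin{enumerate}
\item An interleaved code with load $q$: $D(T,q)$.
\item An overlay code with load $j(1-z)$, where $j\ge1$ is an integer: $D(T,j-z)$.
\item A lane code with loads $p$ and $q$, once its overlay has been subtracted: $\min\{D(T,q),\,D(T+z,p+q)\}$. The first term is absent if $q=0$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
For each nonzero eigenvalue $\lambda$ of $\bH_k\bH_k^\dagger$ put $a=(-\log\lambda/\log\rho)^+$. Let $C_k(z)=\sum(z-a)^+$, the sum being over these eigenvalues. Eigenvalues exceed any fixed positive power of $\rho$ with superpolynomially small probability. So Theorem~\ref{thm:known}(a), at signal-to-noise ratio $\rho^z$, gives $\Pr[C_k(z)\le c]\le\rho^{-D(z,c)+o(1)}$. For distinct blocks, independence and the convexity of $d_1$ then give
\begin{equation}\label{eq:outage}
\Pr\Big[\sum_lC_{k+l}(z_l)<s\Big]\le\rho^{-D(\sum_lz_l,\ s)+o(1)}.
\end{equation}

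Consider two independent Gaussian codewords of power $P$ in Gaussian noise of covariance $\Sigma$. The Bhattacharyya bound on their pairwise error probability has one factor $\det(\mathbf I+\frac{P}{2\Nt}\Sigma^{-1}\bH_k\bH_k^\dagger)^{-1}$ per channel use. Up to a constant, this factor is at most $\rho^{-C_k(z)}$ when $P=\rho^z$ and $\Sigma=\mathbf I$. For an overlay, the lane's signal is Gaussian over the ensemble, and the factor is at most a constant times $\rho^{-(C_k(1)-C_k(z))}$.

Suppose these exponents, summed over the slots in which two codewords are independent, reach the load that indexes the competitors. The union bound then gives a conditional error probability $O(\rho^{-c\eta M})$ for some $c>0$. This is negligible for large $M$, as is the effect of rounding slots to whole channel uses. It remains to bound the probability that the sum falls short.

For an interleaved code this is \eqref{eq:outage}. In a lane there are two kinds of competitor. One with the correct leading data is independent of the true codeword in $J_1,\dots,J_T$, and these competitors have load $q$. One with wrong leading data is independent of it in all slots, and these have load at most $p+q$. Applying \eqref{eq:outage} to each kind proves the third claim.

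For an overlay, write $c=(1-a)^+\le1$ for each eigenvalue in its $T$ blocks. The sum of exponents is $\sum\min\{c,1-z\}$. If this is less than $j(1-z)$, then at most $j-1$ of the numbers $c$ exceed $1-z$, each by at most $z$. Hence $\sum c<j(1-z)+(j-1)z=j-z$, and \eqref{eq:outage} applies.
\end{IEEEproof}

Each message is recovered correctly if a bounded number of component codewords are. The codebooks are reused from block to block, so only finitely many error probabilities and block energies arise. By Markov's inequality, one choice of codebooks keeps all of them within a constant factor of their ensemble averages. Constant factors in power do not change the DMT. The scheme therefore has at least the smallest diversity of its components.

\subsection{Achievability in Theorem~\ref{thm:main}}

Now let $\Nm=1$, so that $D(Z,s)=K(Z-s)$ for $s\le Z$.

Suppose \eqref{eq:main1} holds. Apply Lemma~\ref{lem:lanes} with $y=\delta$ and $y'=1$. The lanes have total width $\omega=G(\delta)/\delta$, and the leading data total $F=G(1)$. Choose the codes as follows.
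\begin{itemize}
\item Each lane has exponent $z$ equal to its leading load, and pooled load $T-b$.
\item The unused length $1-(T+1)\omega$ carries interleaved codes with load $T-b$.
\item If $\delta<1$, the lanes with $z=\delta$ have total width $(\omega-F)/(1-\delta)$. They carry overlays with load $(T-n)(1-\delta)$.
\end{itemize}
By Lemma~\ref{lem:div}, with $j=T-n$ for the overlays, every component has diversity at least $Kb$. The leading data and the pooled capacity add up to
\begin{align*}
&F+(T-b)\omega+\frac{(T-b)(1-(T+1)\omega)}{T}+\frac{(T-n)(\omega-F)}{T}\\
&\qquad=\frac{T-b+nF+\delta\omega}{T}=\frac{T-b+nG(1)+G(\delta)}{T}\ \ge\ r .
\end{align*}
So all the data fit. Letting $\eta\to0$ shows that $(\br,Kb)$ is in the region.

Suppose instead that \eqref{eq:main2} holds, and put $y=y'=T+1-b$. Then $G(y)=r$, so Lemma~\ref{lem:lanes} makes all the data leading data. Lanes with $z=1$ and $q=0$ have diversity $D(T+1,y)=Kb$. This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:equal} is derived in Appendix~\ref{app:equal}.

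\section{Multiple Antennas at Both Ends}\label{sec:mimo}

We now prove Theorem~\ref{thm:mimo}. The slope of $d_1$ on $(0,\Nm)$ lies between $-(\Nt+\Nr-1)$ and $-1$, and $\Nt+\Nr-1\le K$.

\subsection{Converse}

We use the two genie arguments of~\cite[Prop.~1]{KD}. First, give the encoder all messages of block $k$ at time $k$, and postpone their deadlines to $k+T+1$. Theorem~\ref{thm:known}(b) with delay $T+1$ gives $d^*\le(T+1)d_1(r)$.

Second, in the equally spaced case, reveal all messages of types $2,\dots,m$ to the decoder. What remains is a stream of rate $r/m$ at phase $0$, together with independent shared randomness. The converse of Theorem~\ref{thm:known}(b) is unchanged by conditioning on that randomness. Hence $d^*\le Td_1(r/m)$.

\subsection{Achievability}

Interleaved codes alone, with load $Tr$, give $d^*\ge Td_1(r)$. Next suppose that $y>0$ satisfies $G(y)=y/(T+1)$. Lemma~\ref{lem:lanes} with $y'=y$ gives lanes that fill the whole block. Take $z=1$ and $q=(T+1)r-y$, which is nonnegative because $G\le r$. Then
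\begin{equation}\label{eq:mimolb}
d^*\ge\min\Big\{Td_1\Big(\frac{(T+1)r-y}{T}\Big),\ (T+1)d_1(r)\Big\}.
\end{equation}
If $y=\Nm$, the first term is at least the second, since $d_1$ is convex and $d_1(\Nm)=0$. This proves (a).

For equally spaced arrivals, $\Phi(y)=(1-1/m)\min\{r,y\}$; see Appendix~\ref{app:equal}. So (a) gives the last claim of (b). We may also take $y=(T+1)(1-1/m)r$ in \eqref{eq:mimolb}. Its first term becomes
\[
Td_1\Big(\frac{(T+1)r}{Tm}\Big)\ge Td_1\Big(\frac rm\Big)-(\Nt+\Nr-1)\frac rm ,
\]
which proves the two-sided bound in (b).

Put $\kappa=K\Nm/m$. If $r\ge r_0+\kappa$, then
\[
(T+1)d_1(r)\le TK-(T+1)\kappa\le Td_1\Big(\frac{(T+1)r}{Tm}\Big),
\]
so \eqref{eq:mimolb} gives $d^*=(T+1)d_1(r)=\bar d$.

Finally let $r\le r_0-\kappa$, and put $\theta=Tr/m$. Convexity gives $r_0\le\Nm/(T+1)$. Thus $\kappa<r_0$ forces $m>K(T+1)>\Nm$, and so $\theta<1$. Keep the same lanes and the same $y$, but use exponent $z=1-\theta$ and pooled load $\theta$. Add overlays with $j=1$, which also have load $\theta$. The pooled capacity is
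\[
\frac{\theta}{T+1}+\frac{\theta}{T(T+1)}=\frac rm,
\]
which is what the pooled data require. By Lemma~\ref{lem:div}, the diversity is at least the smaller of $D(T,\theta)=Td_1(r/m)$ and $D(T+1-\theta,\,y+\theta)$.

The function $D(Z,s)$ is nonincreasing in $s$, and its slope in $Z$ is at most $d_1(0)=K$. Since $y+\theta\le(T+1)r$,
\[
D(T+1-\theta,\,y+\theta)\ge(T+1)d_1(r)-K\theta\ge TK+(T+1)\kappa-T\kappa\ge TK .
\]
Hence $d^*=Td_1(r/m)=\bar d$, and the proof is complete.

\section{Conclusions}\label{sec:concl}

We have determined the streaming-DMT for every periodic arrival pattern and every integer delay, when one terminal has a single antenna. The arrival times matter only through the function $G$. They are worth up to one full block of diversity beyond the synchronized case. The converse conditions on past channel inputs in place of past messages, and this exposes the entropy that a code postpones beyond $T$ blocks. A code with two power levels and causal coding across messages meets the bound.

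Two questions remain open. With several antennas at both ends, we do not know the tradeoff outside the ranges of Theorem~\ref{thm:mimo}. We have also not treated delays that are not a whole number of coherence periods.

\appendices

\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}

Messages from blocks before $k-T$ belong to $\cF_k$; call them $W_{\rm old}$. There are at most $m(T+1)$ other messages in $\cD_k(\alpha)$, so it suffices to treat one of them, say $w$. Put $a_l=0$ for $l<0$, and let $\mathcal E$ be the event
\[
g_j\le\rho^{-a_{j-k}}\quad\text{for all }j\ge0\text{ with }k-T\le j\le k+T .
\]
The gains are independent and Gamma distributed with shape $K$. Hence $\Pr[\mathcal E]\ge c\rho^{-Kb}$ for a constant $c>0$. The code has diversity greater than $Kb$, so $\Pr[\hat w\ne w\mid\mathcal E]=o(1)$.

Condition on $\mathcal E$, and let $g$ denote the gains. Let $Y$ be the scalar outputs from block $k-T$ up to the deadline of $w$. Let $Q$ be the quantized inputs at the same times, with depth $a_{j-k}$ in block $j$. Outputs before block $k-T$ can be simulated from $W_{\rm old}$. Fano's inequality therefore gives $H(w\mid W_{\rm old},Y,g)=o(1)$, in units of $M\log\rho$.

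Each entry of $Y$ is a function of $(Q,g)$ plus $\xi+z$, where $\xi$ is the faded quantization error. On $\mathcal E$,
\[
|\xi|\le\sqrt{g_j}\,\sqrt2\,q_{a_{j-k}}\le2\sqrt2 .
\]
So $I(w;Y\mid W_{\rm old},Q,g)$ is at most $\log9$ per channel use. There are at most $(2T+1)M$ such uses, and this term is also $o(1)$ in our units. The gains are independent of $(w,W_{\rm old},Q)$, so
\[
H(w\mid W_{\rm old},Q)\le H(w\mid W_{\rm old},Y,g)+I(w;Y\mid W_{\rm old},Q,g)=o(1).
\]
The deadline of $w$ is at most $k+T+\alpha$. Thus $(W_{\rm old},Q)$ is among the conditioning variables in the lemma, which proves the first claim.

For the second claim, take all depths zero and let $w$ be a message of block $k-T$. Its deadline falls before the end of block $k$, so $(W_{\rm old},Q)$ is a function of $(\cF_k,X_k)$.

\section{Proof of Corollary~\ref{cor:equal}}\label{app:equal}

An interval $(\alpha,\beta)$ that spans $j\ge1$ gaps between arrivals contributes $y(m-j)/m+r(j-1)/m$ to \eqref{eq:Phi}. This is affine in $j$, so the minimum occurs at $j=1$ or $j=m$. Hence $\Phi(y)=(1-1/m)\min\{r,y\}$. With $r'=(1-1/m)r$, and since $1-1/m\ge1/(T+1)$,
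\[
G(y)=\min\{y/(T+1),\ r'\}.
\]
As $r'<r$, condition \eqref{eq:main2} never holds. Denote the three terms in \eqref{eq:equal} by $b_1,b_2,b_3$. Direct calculation gives
\[
b_2-b_3=\frac{T-1}{T}\big((T+1)r'-1\big),\qquad b_1-b_3\ge(T+1)r'-1 .
\]

If $(T+1)r'\ge1$, then $b_3$ is the smallest of the three, and \eqref{eq:main1} reads $b\le b_3$.

If $(T+1)r'<1$, then $b_2\le b_3$ and $G(1)=r'$. Since $r\le2r'$, we have $Tr-(T-1)r'\le(T+1)r'<1$. So \eqref{eq:main1} holds strictly at $b=T-1$, and the optimum has $n=T-1$. The two values of $G(\delta)$, namely $r'$ and $\delta/(T+1)$, then give $b\le b_1$ and $b\le b_2$ respectively. This proves \eqref{eq:equal}.

\begin{thebibliography}{13}
\bibitem{ZT} L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, pp.~1073--1096, 2003.
\bibitem{KD} A.~Khisti and S.~C. Draper, ``The streaming-DMT of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014; arXiv:1301.2180.
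\bibitem{Sahai} A.~Sahai, ``Why do block length and delay behave differently if feedback is present?'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~5, 2008; arXiv:cs/0610138.
\bibitem{LTK1} S.-H. Lee, V.~Y.~F. Tan, and A.~Khisti, ``Streaming data transmission in the moderate deviations and central limit regimes,'' arXiv:1512.06298.
\bibitem{LTK2} S.-H. Lee, V.~Y.~F. Tan, and A.~Khisti, ``Exact moderate deviation asymptotics in streaming data transmission,'' arXiv:1604.06848.
\bibitem{Cocco} G.~Cocco, D.~G\"und\"uz, and C.~Ibars, ``Streaming transmitter over block-fading channels with delay constraint,'' arXiv:1203.2870.
\bibitem{KEJ} S.~Kittipiyakul, P.~Elia, and T.~Javidi, ``High-SNR analysis of outage-limited communications with bursty and delay-limited information,'' arXiv:0809.1039.
\bibitem{MS} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, 2004.
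\bibitem{Fong} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal streaming codes for channels with burst and arbitrary erasures,'' arXiv:1801.04241.
\bibitem{Badr17} A.~Badr, P.~Patil, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Layered constructions for low-delay streaming codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.
\bibitem{Badr18} A.~Badr, D.~Lui, A.~Khisti, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Multiplexed coding for multiple streams with different decoding delays,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~6, 2018.
\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{Diggavi} S.~N. Diggavi, A.~R. Calderbank, S.~Dusad, and N.~Al-Dhahir, ``Diversity embedded space--time codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, 2008.
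\end{thebibliography}

\end{document}
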